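# Sequential Linear-Quadratic-Gaussian Games with Private Monitoring: Existence of Linear Equilibria without Smallness Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nonzero-sum linear-quadratic-Gaussian (LQG) games in which the players move in turn and watch one another through private noisy signals. Actions change what opponents believe, so the equilibrium conditions couple filtering and optimization. Earlier work characterizes linear equilibria in such problems, but leaves their existence open in general.

We prove that a linear Nash equilibrium exists for every finite horizon, every number of players and all centered convex quadratic costs, provided that each move is observed, however noisily, by the later movers. There is no smallness, symmetry or genericity condition. The proof rests on an a priori bound for all equilibrium gains.

The monitoring condition is sharp. When each player moves once, a monitoring graph guarantees existence if and only if it is complete. With hidden actions, existence can fail on a whole half-line of cost weights. We apply the result to turn-based state-space games with private sensors.

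## 1 Introduction

We consider a game with $N$ players and $T$ moves. Move $t$ belongs to Player $\iota(t)$, and $\mathcal T_i=\{t:\iota(t)=i\}$. Let $\omega$ be a standard Gaussian vector in $\mathbb R^n$. Just before choosing $u_t\in\mathbb R^{m_t}$, the mover receives the private signal
$$y_t=\sum_{s<t}L_{ts}u_s+F_t\omega\in\mathbb R^{p_t}.\tag{1.1}$$
We stack the actions into $u\in\mathbb R^m$ and the signals into $y\in\mathbb R^p$. Then $y=Lu+F\omega$, with $L$ strictly block lower triangular.

Players recall their own signals. A *strategy* of Player $i$ is therefore a family of Borel maps
$$u_t=\gamma_t(y_r:\ r\in\mathcal T_i,\ r\le t),\qquad t\in\mathcal T_i.$$
Player $i$ minimizes
$$\mathcal J_i=\mathbb E\big[u^\top Q_iu+2u^\top(S_i\omega+b_i)\big],\tag{1.2}$$
where $Q_i$ is symmetric. Terms independent of $u$ are irrelevant. The game is *centered* if every $b_i$ vanishes.

A *linear equilibrium* is a profile of linear strategies from which no player gains by switching to any Borel strategy with square-integrable actions. An *affine equilibrium* is defined in the same way.

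Throughout, $|\cdot|$ is the Euclidean norm, and $z_{<t}$, $z_{\le t}$ denote initial segments of a block vector. For a matrix, a single time subscript denotes a block row. We write $\Pi_i$ for the projection of $\mathbb R^m$ onto the blocks $t\in\mathcal T_i$.

What is known about (1.1)–(1.2) depends on the information structure.

**Static information.** If $L=0$, the equilibrium conditions are linear equations. Başar [3] gave sufficient conditions for solvability. Lambert, Martini and Ostrovsky [14] proved generic existence and uniqueness.

**Strategy-independent beliefs.** If the players share enough information, for instance all observations with a one-step delay, the game splits into static games. See Başar [4] and Gupta, Nayyar, Langbort and Başar [9].

**Private monitoring.** If $L\ne0$ and signals are not shared, each player has to forecast the forecasts of the others and can also manipulate them. This difficulty goes back to Willman [20] and Townsend [18]. Finding equilibria in this case is described as a standing challenge in [9, Section 1.1]. It is the case treated here.

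### 1.1 Nonexistence of linear equilibria

Against linear opponents, a player with a convex cost has a unique best response, and it is linear. This suggests a fixed-point argument. However, the space of gains is unbounded, and a fixed point need not exist.

**Example 1.1.** Let $w,v,w',v'$ be independent standard Gaussian variables. Player 1 makes moves 1 and 3, Player 2 makes move 2, and Player 3 makes move 4. The signals are
$$y_1=w,\qquad y_2=u_1+v,\qquad y_3=u_2+w',\qquad y_4=w+w'+v'.$$
For $\varepsilon>0$, the costs are
$$\begin{aligned}
\mathcal J_1&=\mathbb E\big[u_1^2+u_3^2+\varepsilon(u_1-u_4)^2+\varepsilon(u_3-u_4)^2\big],\\
\mathcal J_2&=\mathbb E\big[u_2^2+\varepsilon u_3^2\big],\\
\mathcal J_3&=\mathbb E\big[u_4^2+\varepsilon(u_4+3u_2-120w)^2\big].
\end{aligned}$$
*For every $\varepsilon\ge3$, this game has no linear equilibrium.*

Suppose there is one. Write $u_2=ky_2$, $u_4=cy_4$ and $\beta=\varepsilon/(1+\varepsilon)$. We use the optimality condition of Proposition 2.1 below.

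At each of her moves, Player 1 plays $\beta$ times her conditional expectation of $u_4$. With $\mu=\beta c$ and $\lambda=\mu/(1+k^2)$, this gives
$$u_1=\mu w,\qquad u_3=\mu y_1+\lambda(y_3-k\mu y_1)=\mu w+\lambda(kv+w').$$
The condition for Player 2 is $u_2+\varepsilon\lambda\,\mathbb E[u_3\mid y_2]=0$. The condition for Player 3 is $u_4=\beta\,\mathbb E[120w-3u_2\mid y_4]$. Multiply them by $y_2$ and $y_4$, respectively, and take expectations. With $q=-k$, we get
$$q(1+\mu^2+\varepsilon\lambda^2)=\varepsilon\lambda\mu^2,\qquad \mu=\beta^2(40+q\mu).\tag{1.3}$$
The first equation gives $q\mu\ge0$. The second then gives $\mu\ge40\beta^2>22$ and $0\le q<\beta^{-2}<2$.

Since $1+\mu^2+\varepsilon\lambda^2\le2\varepsilon\mu^2$, the first equation also gives $\lambda\le2q$. Hence $\mu=\lambda(1+q^2)<20$, a contradiction.

In this example, Player 3 observes none of the earlier actions. Our main theorem shows that arbitrarily noisy observations of them would restore existence.

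### 1.2 The a priori estimate approach

The argument has four steps.

**Step 1.** We reduce each player's problem to a convex problem with a fixed filtration (Proposition 2.1).

**Step 2.** We identify linear equilibria with the zeros of a polynomial map $\Phi$ on the space of gains (Theorem 3.1).

**Step 3.** We bound all zeros of $\Phi$, uniformly over bounded sets of uniformly convex costs (Theorem 4.1). This is the main new ingredient.

**Step 4.** We deform the costs to trivial ones and use the Brouwer degree to obtain existence (Theorem 4.2).

The difficulty in Step 3 is circularity. A player's gains depend on earlier gains through her filter, and on later gains through the opponents' reactions. We therefore run a backward induction on a *relative* bound, which controls an action by the signals and actions that precede it. The constants in this bound do not depend on the earlier gains.

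Section 2 contains the preliminaries, and Section 3 derives the equilibrium equation. Section 4 states the main results and their limits. Section 5 gives the application, and Section 6 contains the proofs.

### 1.3 Literature review on signaling in LQG games

The closest work is that of Babichenko [1]. For continuous-time LQG games with private signals, he shows that best responses stay linear, characterizes equilibria as fixed points and computes examples numerically. Guan, Shames and Summers [8] develop a forward-backward dynamic programming approach to partially observed LQG games. Cisternas and Kolb [6] prove existence in a continuous-time signaling game with private monitoring, under a restriction on the horizon.

With publicly observed actions, equilibria are characterized in [11, 19] through forward-backward recursions, and [19] gives sufficient conditions for solvability when actions are scalar. Affine equilibria of multistage sender–receiver games are studied in [17]. The effect of observation noise on leader–follower games was pointed out by Bagwell [2], and the role of private information in such games by Maggi [15].

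To our knowledge, no earlier theorem gives existence for arbitrary convex costs and arbitrary finite horizons in games with many-sided private monitoring. Steps 1, 2 and 4 use known methods. Step 1 is the classical removal of a player's own actions from her observations; see [1] and compare Ho and Chu [12]. The odd count in Theorem 4.2 follows the pattern of Harsanyi [10].

## 2 Preliminary

### 2.1 Reformulation of a player's problem

**Assumption 1 (convexity).** There is $\delta>0$ such that $Q_i\ge\delta\Pi_i$ for every $i$.

**Assumption 2 (private noise).** $FF^\top$ is positive definite.

**Assumption 3 (monitoring).** For every $t$, with $i=\iota(t)$, and every $u\in\mathbb R^m$, the conditions
$$u_r=0\quad(r\in\mathcal T_i,\ r<t),\qquad (Lu)_r=0\quad(r\in\mathcal T_i,\ r\le t)$$
imply $u_{<t}=0$.

Assumption 2 allows correlated signals, but excludes a signal that two players share exactly. Assumption 3 says that, in the absence of noise, the mover could reconstruct all earlier actions. It places no condition on the noise level or on what she learns about $\omega$.

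Let $\mathcal K_i$ be the space of $m\times p$ matrices whose block $K_{tr}$ vanishes unless $r,t\in\mathcal T_i$ and $r\le t$. Put $\mathcal K=\bigoplus_i\mathcal K_i$. A linear profile is $u=Ky$ with $K\in\mathcal K$.

For such $K$, set
$$K_{-i}=(I-\Pi_i)K,\qquad H_i=(I-K_{-i}L)^{-1}.$$
The matrix $H_i$ maps Player $i$'s actions to the full action path, including the opponents' reactions. It is block lower triangular with identity diagonal, and $\Pi_iH_i=\Pi_i$.

**Proposition 2.1.** *Let Assumption 1 hold. Suppose the opponents of Player $i$ use $(I-\Pi_i)u=K_{-i}y+k$, where $k$ is deterministic and $\Pi_ik=0$. A strategy of Player $i$ with square-integrable actions is a best response if and only if*
$$\mathbb E\Big[\big(H_i^\top(Q_iu+S_i\omega+b_i)\big)_t\ \Big|\ y_r:\ r\in\mathcal T_i,\ r\le t\Big]=0\qquad\text{for all }t\in\mathcal T_i.\tag{2.1}$$

### 2.2 Preliminary results

We use two standard facts.

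**Lemma 2.1** ([7, Chapter 1]). *Let $B$ be an open ball centered at $0$ in a Euclidean space $E$. Let $f_\theta:\overline B\to E$, $\theta\in[0,1]$, be jointly continuous with no zeros on $\partial B$. Then the Brouwer degree $\deg(f_\theta,B,0)$ is independent of $\theta$. The identity has degree $1$, and a map of nonzero degree has a zero in $B$. For a smooth map whose zeros are all nondegenerate, the degree is the sum of the signs of the Jacobians at the zeros.*

**Lemma 2.2** (Sard; see [13, Chapter 6]). *The critical values of a smooth map between manifolds form a null set. A smooth map between manifolds of equal dimension sends null sets to null sets.*

## 3 The equilibrium equation

Under the profile $K$, the outcome is $u=U\omega$ and $y=Y\omega$, where
$$Y=(I-LK)^{-1}F,\qquad U=KY,\qquad Y=LU+F.\tag{3.1}$$
The matrices $LK$ and $K_{-i}L$ are nilpotent, so $U$, $Y$ and $H_i$ are polynomial in $K$. Under Assumption 2, $Y$ has full row rank.

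Define the polynomial map $\Phi:\mathcal K\to\mathcal K$ by
$$\Phi(K)_{tr}=\big(H_i^\top(Q_iU+S_i)\big)_t\,Y_r^\top,\qquad r,t\in\mathcal T_i,\quad r\le t,\tag{3.2}$$
and put $M(K)=\sum_i\Pi_iH_i^\top Q_i$.

**Theorem 3.1.** *Let Assumption 1 hold. The affine profile $u=Ky+k$ is an equilibrium if and only if*
$$\Phi(K)=0\qquad\text{and}\qquad M(K)\bar u+\sum_i\Pi_iH_i^\top b_i=0,\tag{3.3}$$
*where $\bar u=(I-KL)^{-1}k$. In particular, the linear equilibria of the centered game are exactly the zeros of $\Phi$.*

## 4 Global solvability of the equilibrium equation

**Theorem 4.1 (a priori estimate).** *Let Assumptions 1–3 hold, and let $|Q_i|,|S_i|\le\Lambda$ for all $i$. There is a constant $\mathcal C_*$, depending only on $\iota,L,F,\delta$ and $\Lambda$, such that every zero of $\Phi$ satisfies $|K|\le\mathcal C_*$.*

**Theorem 4.2 (existence).** *Fix an information structure satisfying Assumptions 2 and 3.*

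*(i) For all costs satisfying Assumption 1, the centered game has a linear equilibrium. The set of its linear equilibria is compact.*

*(ii) For Lebesgue-almost every $(Q_i,S_i)_{i\le N}$ satisfying Assumption 1, the number of these equilibria is finite and odd. For almost every such choice, the game also has an affine equilibrium for every $(b_i)_{i\le N}$.*

To see how far monitoring is needed, suppose that each player moves once. A *monitoring graph* is a set $G\subset\{(s,t):1\le s<t\le T\}$. A game *has graph $G$* if each $y_t$ consists of:

- the signals $u_s+v_{st}$ for $(s,t)\in G$, with mutually independent nondegenerate Gaussian noises $v_{st}$;
- further signals that do not depend on $u$ and are independent of these noises.

**Theorem 4.3 (sharpness).** *The following are equivalent.*

*(a) Every centered game with graph $G$ that satisfies Assumptions 1 and 2 has a linear equilibrium.*

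*(b) $G$ contains every pair $s<t$.*

Private noise and centering are also needed in Theorem 4.2(i).

**Example 4.1.** Let $z,w$ be independent standard Gaussian variables. Player 1 observes $z$. Player 2 then observes $z$ and $\eta=u_1+w$. The costs are
$$\mathcal J_1=\mathbb E\big[u_1^2+(u_2-z)^2\big],\qquad \mathcal J_2=\mathbb E\big[u_2^2+(u_2-2u_1+2w)^2\big].$$
Assumptions 1 and 3 hold, but the signal $z$ is shared.

If $u_1=kz$, the follower's best response is $u_2=2kz-\eta$, which equals $kz-w$ along the play. The leader's condition (2.1) reads
$$kz-\mathbb E[u_2-z\mid z]=0,$$
that is, $z=0$. So there is no linear equilibrium.

Now replace $z$ by the constant $1$ and delete it from the signals. The resulting game is not centered and satisfies Assumptions 1–3. The same computation shows that it has no affine equilibrium.

| Setting (Assumption 1 throughout) | Conclusion | Reference |
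|---|---|---|
| Centered, Assumptions 2 and 3 | A linear equilibrium always exists | Theorem 4.2(i) |
| Not centered, Assumptions 2 and 3 | An affine equilibrium exists for almost all costs, but not for all | Theorem 4.2(ii), Example 4.1 |
| A shared signal | Existence can fail | Example 4.1 |
| One unmonitored pair of moves | Existence can fail | Theorem 4.3 |
| One player who monitors nobody | Existence can fail on a half-line of weights | Example 1.1 |

**Remark 4.1.** The hypotheses have a simple interpretation. Suppose a player's strategy amplifies some history of her signals enormously. Since the noise is private, this history can occur while her opponents have seen nothing. They will then read her large action exactly as they would read a deviation, so convexity makes it expensive. Only a large quantity hidden from her could justify the expense, and monitoring rules this out.

**Remark 4.2.** Take any centered game satisfying Assumptions 1 and 2, with simultaneous moves listed in an arbitrary order. Append to each $y_t$ the signal $\alpha u_{<t}+\tilde v_t$, where the $\tilde v_t$ are new independent standard Gaussian vectors. For every $\alpha\ne0$, Theorem 4.2(i) applies. Thus an arbitrarily faint private leak of the actions always restores existence.

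**Remark 4.3.** The constant $\mathcal C_*$ is not uniform in $T$ or in the strength of the leak. We do not prove existence in continuous time or on an infinite horizon, and we make no claim of uniqueness. The nonexistence statements concern linear or affine equilibria only.

## 5 Application

Consider a system controlled by the players in turn and observed through private sensors:
$$x_{t+1}=A_tx_t+B_tu_t+w_t,\qquad z_{i,t}=C_{i,t}x_t+v_{i,t},\qquad 1\le t\le T.$$
The vectors $x_1,w_t,v_{i,t}$ are independent, centered and Gaussian. Each $v_{i,t}$ has positive definite covariance. Player $i=\iota(t)$ chooses $u_t$ as a function of $z_{i,1},\dots,z_{i,t}$. Her cost is
$$\mathcal J_i=\mathbb E\Big[\sum_{t=1}^{T+1}x_t^\top W_{i,t}x_t+\sum_{t=1}^{T}u_t^\top R_{i,t}u_t\Big],$$
where $W_{i,t}\ge0$, $R_{i,t}\ge0$ and $R_{\iota(t),t}>0$. A leader and a follower who alternate form a special case.

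**Corollary 5.1.** *Suppose that $C_{i,t+1}B_t$ has full column rank whenever $t<T$ and $i\ne\iota(t)$. Then the game has a linear Nash equilibrium.*

*Proof.* Let $y_t$ collect the mover's measurements since her previous move. Eliminating the state puts the game in the centered form (1.1)–(1.2). The signs of the weights give Assumption 1. The independent sensor noises give Assumption 2.

For Assumption 3, fix $t$ and $i=\iota(t)$, and let $u$ satisfy the two conditions there. Let $s<t$ and suppose $u_{<s}=0$. If $s\in\mathcal T_i$, then $u_s=0$ by hypothesis. Otherwise, the noise-free part of $z_{i,s+1}$ equals $C_{i,s+1}B_su_s$ and vanishes, so again $u_s=0$. Induction gives $u_{<t}=0$, and Theorem 4.2(i) applies. ∎

**Remark 5.1.** No stability, controllability or observability is required. For scalar inputs, the hypothesis is just $C_{i,t+1}B_t\ne0$, whatever the dimension of the state.

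## 6 Proof of the main results

### 6.1 Proofs of Proposition 2.1 and Theorem 3.1

*Proof of Proposition 2.1.* Put $a=\Pi_iu$. Solving $u=a+k+K_{-i}(Lu+F\omega)$ gives
$$u=H_ia+u^0,\qquad y=LH_ia+y^0,$$
where $u^0=H_i(k+K_{-i}F\omega)$ and $y^0=Lu^0+F\omega$ do not depend on Player $i$'s strategy.

The block $(LH_ia)_r$ depends only on $a_{<r}$. By induction over her moves, her signals up to move $t$ therefore generate the fixed $\sigma$-field
$$\mathcal G_t=\sigma(y_r^0:\ r\in\mathcal T_i,\ r\le t).$$
Conversely, the same induction shows that every $(\mathcal G_t)$-adapted $a$ is produced by some strategy.

She thus minimizes a continuous quadratic functional over the adapted square-integrable $a$. Its quadratic part satisfies
$$\mathbb E\big[(H_ia)^\top Q_iH_ia\big]\ge\delta\,\mathbb E|a|^2.$$
Stationarity is therefore necessary and sufficient for optimality, and stationarity is (2.1). ∎

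*Proof of Theorem 3.1.* Under the affine profile, $u=U\omega+\bar u$ and $y=Y\omega+L\bar u$ are jointly Gaussian with $\omega$. Hence (2.1) holds if and only if the conditioned vector is uncorrelated with the conditioning signals and has mean zero. Taken over all players and moves, these are the two equations in (3.3). ∎

### 6.2 Proof of Theorem 4.1

Let $\Phi(K)=0$. We prove, by backward induction on $t$, that
$$|(Kz)_t|\le c_t\big(|z_{\le t}|+|(Kz)_{<t}|\big)\qquad\text{for all }z\in\mathbb R^p,\tag{6.1}$$
where $c_t$ depends only on $\iota,L,F,\delta,\Lambda$.

Fix $s$, put $i=\iota(s)$, and assume (6.1) for all $t>s$. For $s=T$, nothing is assumed. Below, $\mathcal C$ denotes constants that depend only on these data and on $c_{s+1},\dots,c_T$.

**Step 1.** We first record three estimates.

For every $u\in\mathbb R^m$,
$$|u_{<s}|\le\mathcal C\Big(\sum_{r\in\mathcal T_i,\ r<s}|u_r|+\sum_{r\in\mathcal T_i,\ r\le s}|(Lu)_r|\Big).\tag{6.2}$$
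Indeed, the expression in parentheses depends only on $u_{<s}$, and Assumption 3 says that it is a norm of $u_{<s}$.

Next, let $h\in\mathbb R^n$ and apply (6.1) to $z=Yh$. By (3.1), $Kz=Uh$ and $z=LUh+Fh$. Hence $|(Uh)_t|\le\mathcal C(|(Uh)_{<t}|+|h|)$ for $t>s$. Iterating in $t$ gives
$$|Uh|\le\mathcal C\big(|(Uh)_{\le s}|+|h|\big).\tag{6.3}$$

Finally, let $\Xi$ be the projection of $\mathbb R^p$ onto the blocks $r>s$ with $r\notin\mathcal T_i$. Define the linear space
$$\mathcal D=\{d\in\mathbb R^m:\ (I-\Pi_i)d=K\,\Xi Ld\}.$$
It consists of the action paths along which the opponents receive zero signals up to move $s$ and noise-free signals afterwards. We claim that
$$|d|\le\mathcal C|\Pi_id|\qquad\text{for all }d\in\mathcal D.\tag{6.4}$$
Let $t\notin\mathcal T_i$. If $t\le s$, then $d_t=0$. If $t>s$, apply (6.1) to $z=\Xi Ld$. Since $Kz=(I-\Pi_i)d$ and $|z_{\le t}|\le\mathcal C|d_{<t}|$, we get $|d_t|\le\mathcal C|d_{<t}|$. Iterating in $t$ proves (6.4).

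**Step 2.** We now realize a given private history by a small noise vector, and compare the resulting play with a deviation.

It suffices to prove (6.1) at $t=s$ for $z$ supported on the blocks $r\in\mathcal T_i$, $r\le s$. Indeed, setting the other blocks to zero leaves $(Kz)_s$ unchanged. It also leaves Player $i$'s blocks of $(Kz)_{<s}$ unchanged and annihilates the remaining ones, so the right side does not increase.

Fix such a $z$, and set
$$\rho=|z|+|(Kz)_{<s}|.$$
Define $\nu\in\mathbb R^p$ by
$$\nu_r=z_r-(LKz)_r\quad(r\le s),\qquad \nu_r=0\quad(r>s).$$
For $r\le s$, the block $(LKz)_r$ involves only $(Kz)_{<s}$. Hence $|\nu|\le\mathcal C\rho$. By Assumption 2, the vector $h=F^\top(FF^\top)^{-1}\nu$ satisfies
$$Fh=\nu,\qquad |h|\le\mathcal C\rho.\tag{6.5}$$

Put $u=Uh$ and $y=Yh$, so that $y=Lu+\nu$ and $u=Ky$. Solving these equations forward gives
$$y_{\le s}=z_{\le s},\qquad u_{\le s}=(Kz)_{\le s}.$$
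The opponents' signals thus vanish up to move $s$ and equal $(Lu)_r$ for $r>s$. Therefore $u\in\mathcal D$.

Let $e_t=u_t$ for $t\in\mathcal T_i$ with $t\ge s$, and let $e_t=0$ otherwise. Put $d=H_ie$. Then
$$d=e+K_{-i}Ld,\qquad \Pi_id=e,\qquad d_{<s}=0.$$
The last identity gives $(Ld)_r=0$ for $r\le s$, so $K_{-i}Ld=K\Xi Ld$. Therefore $d\in\mathcal D$.

The vector $\Pi_i(u-d)$ consists of Player $i$'s blocks of $(Kz)_{<s}$, so its norm is at most $\rho$. Applying (6.4) to $d$ and to $u-d$, we obtain
$$|d|\le\mathcal C|e|,\qquad |u-d|\le\mathcal C\rho.\tag{6.6}$$

**Step 3.** We test the equilibrium equation against $d$.

For $r\in\mathcal T_i$ with $r\le s$, definition (3.2) gives
$$d^\top(Q_iU+S_i)Y_r^\top=\sum_{t\in\mathcal T_i,\ t\ge s}e_t^\top\Phi(K)_{tr}=0.\tag{6.7}$$
Let $\tilde h$ be the orthogonal projection of $h$ onto
$$\{g\in\mathbb R^n:\ Y_rg=0\text{ for all }r\in\mathcal T_i,\ r\le s\},$$
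and put $\tilde u=U\tilde h$. Then $|\tilde h|\le|h|\le\mathcal C\rho$. Moreover, $h-\tilde h$ lies in the span of the rows of these matrices $Y_r$. By (6.7),
$$d^\top(Q_iu+S_ih)=d^\top(Q_i\tilde u+S_i\tilde h).\tag{6.8}$$

Under the noise $\tilde h$, Player $i$ receives only zero signals up to move $s$. Thus
$$\tilde u_r=0,\qquad (L\tilde u)_r=-F_r\tilde h\qquad(r\in\mathcal T_i,\ r\le s).$$
Now (6.2) and $\tilde u_s=0$ give $|\tilde u_{\le s}|\le\mathcal C\rho$. Then (6.3) gives
$$|\tilde u|\le\mathcal C\rho.\tag{6.9}$$

Combining Assumption 1 with (6.5), (6.6), (6.8) and (6.9), we find
$$\delta|e|^2\le d^\top Q_id=d^\top Q_i(d-u+\tilde u)+d^\top S_i(\tilde h-h)\le\mathcal C|d|\rho\le\mathcal C|e|\rho.$$
Consequently $|(Kz)_s|=|e_s|\le|e|\le\mathcal C\rho$. This proves (6.1) at $t=s$ and completes the induction.

**Step 4.** Applying (6.1) successively for $t=1,\dots,T$ gives $|Kz|\le\mathcal C|z|$ for all $z\in\mathbb R^p$. This is the required bound. ∎

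### 6.3 Proof of Theorem 4.2

**Step 1.** We prove (i). For $\theta\in[0,1]$, let $\Phi^\theta$ be the map (3.2) associated with
$$Q_i^\theta=\theta Q_i+(1-\theta)\delta\Pi_i,\qquad S_i^\theta=\theta S_i.$$
These costs are uniformly bounded and satisfy Assumption 1 with the same $\delta$. By Theorem 4.1, one open ball $B\subset\mathcal K$ centered at $0$ contains all zeros of all the maps $\Phi^\theta$.

Since $H_i^\top\Pi_i=\Pi_i$, we have $\Phi^0(K)_{tr}=\delta U_tY_r^\top$. Therefore
$$\langle\Phi^0(K),K\rangle=\delta|KY|^2>0\qquad\text{for }K\ne0,$$
because $Y$ has full row rank. The linear homotopy from $\Phi^0$ to the identity thus has no zeros on $\partial B$. Lemma 2.1 gives
$$\deg(\Phi,B,0)=\deg(\Phi^0,B,0)=1.$$
The zero set of $\Phi$ is therefore nonempty. It is also closed and bounded. Theorem 3.1 now gives (i).

**Step 2.** We prove (ii). Singular matrices form a null set, so we may restrict to positive definite $Q_i$. Write $Q=(Q_i)$ and $S=(S_i)$, and let
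$$\mathcal Z=\{(Q,S,K):\Phi(K)=0\}.$$
The map $\Phi$ is affine in $S$, with linear part
$$S\mapsto\big((H_i^\top S_i)_tY_r^\top\big)_{i,t,r}.$$
This linear map is onto $\mathcal K$, since $H_i$ is invertible and $Y$ has full row rank. Hence $\mathcal Z$ is a smooth manifold of the same dimension as the space of pairs $(Q,S)$. Moreover, its projection onto the variables $(Q,K)$ is a submersion.

The critical points of the projection $\pi:\mathcal Z\to\{(Q,S)\}$ are the points where $D_K\Phi$ is singular. By Lemma 2.2, for almost every $(Q,S)$, all zeros of $\Phi$ are nondegenerate. They are then finite in number by compactness. Their number is odd because the degree is $1$.

Finally, $\det M(K)$ is a polynomial in $(Q,K)$. It is not the zero polynomial, since $M(K)=I$ when $Q_i=\Pi_i$ for all $i$. Its zero set is therefore null, and so is the preimage of that set in $\mathcal Z$ under the submersion above. By Lemma 2.2, the image of this preimage under $\pi$ is null.

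Thus, for almost every $(Q,S)$, the matrix $M(K)$ is invertible at every zero of $\Phi$. For any $(b_i)$, choose such a zero, solve the second equation of (3.3) for $\bar u$, and put $k=(I-KL)\bar u$. By Theorem 3.1, this is an affine equilibrium. ∎

### 6.4 Proof of Theorem 4.3

If $G$ is complete, Assumption 3 holds, and Theorem 4.2(i) gives (a).

Conversely, suppose that $s<t$ and $(s,t)\notin G$. Take scalar actions. Give Players $s$ and $t$ the additional signals $\xi_s=w+v_s$ and $\xi_t=w+v_t$, where $w,v_s,v_t$ are new independent standard Gaussian variables. Set
$$\mathcal J_s=\mathbb E\big[u_s^2+(u_s-4u_t-2w)^2\big],\qquad \mathcal J_t=\mathbb E\big[u_t^2+(u_t-4u_s-2w)^2\big],$$
and $\mathcal J_r=\mathbb E[u_r^2]$ for every other $r$. Assumptions 1 and 2 hold.

In a linear equilibrium, every other player chooses $u_r=0$. Her gains vanish, because $Y$ has full row rank. Apart from $\xi_s$ and $\xi_t$, Players $s$ and $t$ therefore observe only independent noise, and neither can influence the other. Condition (2.1) becomes
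$$u_s=\mathbb E[2u_t+w\mid y_s],\qquad u_t=\mathbb E[2u_s+w\mid y_t].$$
Let $a_s$ and $a_t$ be the coefficients of $\xi_s$ in $u_s$ and of $\xi_t$ in $u_t$. Multiply the two equations by $\xi_s$ and $\xi_t$, respectively, and take expectations. This gives
$$2a_s=2a_t+1,\qquad 2a_t=2a_s+1,$$
which is impossible. Hence (a) fails. ∎

## References

[1] S. Babichenko, Forecasting and manipulating the forecasts of others, arXiv:2603.12140, 2026.

[2] K. Bagwell, Commitment and observability in games, *Games Econom. Behav.* 8 (1995), 271–280.

[3] T. Başar, Equilibrium solutions in two-person quadratic decision problems with static information structures, *IEEE Trans. Automat. Control* 20 (1975), 320–328.

[4] T. Başar, Decentralized multicriteria optimization of linear stochastic systems, *IEEE Trans. Automat. Control* 23 (1978), 233–243.

[6] G. Cisternas and A. Kolb, Signalling with private monitoring, *Rev. Econom. Stud.* 92 (2025).

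[7] K. Deimling, *Nonlinear Functional Analysis*, Springer, 1985.

[8] Y. Guan, I. Shames and T. Summers, Forward-backward dynamic programming for LQG dynamic games with partial and asymmetric information, arXiv:2603.18304, 2026.

[9] A. Gupta, A. Nayyar, C. Langbort and T. Başar, Common information based Markov perfect equilibria for linear-Gaussian games with asymmetric information, *SIAM J. Control Optim.* 52 (2014), 3228–3260.

[10] J. C. Harsanyi, Oddness of the number of equilibrium points: a new proof, *Internat. J. Game Theory* 2 (1973), 235–250.

[11] N. Heydaribeni and A. Anastasopoulos, Linear equilibria for dynamic LQG games with asymmetric information and dependent types, arXiv:1909.04834, 2019.

[12] Y.-C. Ho and K.-C. Chu, Team decision theory and information structures in optimal control problems, Part I, *IEEE Trans. Automat. Control* 17 (1972), 15–22.

[13] J. M. Lee, *Introduction to Smooth Manifolds*, 2nd ed., Springer, 2013.

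[14] N. S. Lambert, G. Martini and M. Ostrovsky, Quadratic games, working paper, 2017.

[15] G. Maggi, The value of commitment with imperfect observability and private information, *RAND J. Econom.* 30 (1999), 555–574.

[17] S. Sarıtaş, S. Yüksel and S. Gezici, Dynamic signaling games with quadratic criteria under Nash and Stackelberg equilibria, *Automatica* 115 (2020), 108883.

[18] R. M. Townsend, Forecasting the forecasts of others, *J. Political Econom.* 91 (1983), 546–588.

[19] D. Vasal and A. Anastasopoulos, Signaling equilibria for dynamic LQG games with asymmetric information, arXiv:1606.04960, 2016.

[20] W. W. Willman, Formal solutions for a class of stochastic pursuit-evasion games, *IEEE Trans. Automat. Control* 14 (1969), 504–509.
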